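\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caN}{{\mathcal N}}
\newcommand{\caO}{{\mathcal O}}
\newcommand{\id}{{\mathbb I}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\Inorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Product formulae of nearly optimal length]{Product formulae of nearly optimal length for $*$-automorphisms of quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

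\begin{document}

\begin{abstract}
Let the interaction of an infinite $d$-dimensional quantum lattice system be a finite sum of interactions decaying as $\ep{-br^p}$. We ask how many of the automorphisms generated by the summands must be composed to reproduce the dynamics at time $t$ with accuracy $\epsilon$ on local observables. With $q=\log(t/\epsilon)$, we show that $\caO(t\,q^{1+d/p}\log q)$ factors suffice. For a suitable fixed Hamiltonian and $\epsilon\leq t^{-20}$ small, every product formula needs at least $c\,t\,q^{1+d/p}/\log q$ factors. For interactions of finite range the optimal power of $q$ is $2$ in every dimension, and for bounded generators and long times it is $1$.
\end{abstract}

\maketitle

\section{Introduction}

The formula of Lie and Trotter~\cite{Trotter},
\begin{equation*}
\ep{A+B}=\lim_{n\to\infty}\big(\ep{A/n}\ep{B/n}\big)^n,
\end{equation*}
recovers one flow by alternating two others, and Suzuki's recursion~\cite{Suzuki} raises its order of convergence at will. In quantum simulation every factor is a layer of gates. The basic quantity is therefore the number of factors needed for a given time $t$ and a given accuracy $\epsilon$. Throughout, we write
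\begin{equation*}
q=\log(t/\epsilon).
\end{equation*}

For infinite lattice systems, Bachmann and Lange~\cite{BL} considered a Hamiltonian $H=\sum_{j=1}^kK_j$ whose terms have interactions decaying as $\ep{-br^p}$, $0<p\leq1$. They proved that $n$ steps of Suzuki's formula of even order $m$ approximate the evolution of an almost local observable with error $\caO(t^{m+1}\ep{vt}n^{-m})$. For finite range interactions, $\ep{vt}$ can be replaced by $t^d$~\cite{TC}, see also~\cite{CSTWZ}. At fixed order, the number of factors remains a power of $\epsilon^{-1}$. This barrier was recently overcome by Murota, Dai and Koczor~\cite{MDK}. Their formula has $\caO((tq^{4/3}+q^2)\log^2q)$ factors for bounded generators. For a system of $n$ sites in which each $K_j$ is a layer of disjoint terms of bounded size, it has $\caO(tq^2\log^2q)$ factors, with $\epsilon/n$ in place of $\epsilon$. They leave open how far these logarithms can be reduced, and which lower bounds hold for arbitrary product formulae.

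In this work we determine the optimal power of $q$ for the whole class of interactions of~\cite{BL}. Let $N(t,\epsilon)$ be the least number of factors that achieves accuracy $\epsilon$ on all single-site observables of the infinite system. Theorems~\ref{thm:upper} and~\ref{thm:lower} state that
\begin{equation}\label{informal}
c\,\frac{t\,q^{1+d/p}}{\log q}\;\leq\;N(t,\epsilon)\;\leq\;C\,t\,q^{1+d/p}\log q.
\end{equation}
The upper bound holds for every Hamiltonian of the class and all $t\geq1$, and it extends to almost local observables. The lower bound holds for one fixed Hamiltonian of the class and small $\epsilon\leq t^{-20}$. It covers all product formulae, with arbitrary real coefficients that may be tailored to that Hamiltonian. For finite range interactions, in any dimension, the corresponding bounds are
\begin{equation}\label{informal2}
c\,\frac{t\,q^{2}}{\log^2q}\;\leq\;N(t,\epsilon)\;\leq\;C\,t\,q^{2}\log q.
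\end{equation}
On finite dimensional lattices, this upper bound improves on~\cite{MDK} by a factor $\log q$. For bounded generators we lower the exponent $4/3$ of~\cite{MDK} to $1+\eta$ for any $\eta>0$, and we prove the lower bound $c\,tq/\log q$. Finally, we show that a splitting formula of order $m$ has more than $\lfloor(m+1)^2/4\rfloor$ factors.

The upper bound rests on the polygon identity of~\cite{MDK}, a relative of Uhrig's decoupling sequence~\cite{Uhrig,YL}. That identity requires a continuously variable step size, which is provided in~\cite{MDK} by a non-uniform time grid. We adapt this idea to construct fractional powers of a single step. The effective Hamiltonian of a step is treated as in the theory of driven systems~\cite{KMS,ADHH}. As in~\cite{Shen}, we take the order of the step large compared with the dimension, so that its error is small on a whole Lieb-Robinson ball.

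The lower bound is, to our knowledge, new in method as well as in statement. To first order in a perturbation, a product formula is a quadrature rule whose nodes are the corners of a path in the plane. The error of this rule is a matrix-valued rational function. Its determinant is exponentially small in $tq$ on an interval, and its degree is controlled by the number of factors. Chebyshev's inequality then forces this degree to be large.

Our lower bounds are specific to product formulae. With ancillas, finite range dynamics can be simulated in depth $\caO(tq)$~\cite{Shen}, improving on~\cite{HHKL}, and bounded Hamiltonians with $\caO(t+q)$ queries~\cite{LC}. Lower bounds for general algorithms, such as~\cite{BACS,ZAH}, therefore cannot give ours.

We do not obtain $N(t,\epsilon)$ up to constants: the two sides of~\eqref{informal} differ by $(\log\log(t/\epsilon))^2$. We also have no matching lower bound when $\epsilon$ is fixed and $t\to\infty$, or when every $K_j$ is required to be a layer of disjoint terms of bounded size.

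\section{Setting}

\subsection{Interactions and Hamiltonians}
We work in the framework of~\cite{BL}. The lattice is a graph $\Gamma$ with distance $\dd$, whose spheres of radius $r$ have at most $\omega_0(1+r)^{d-1}$ points. Each site carries a finite dimensional Hilbert space. The observables in a finite set $X$ form the algebra $\caA_X$, and $\caA$ is the quasi-local algebra. An interaction assigns a self-adjoint $\Phi(X)\in\caA_X$ to each finite $X\neq\varnothing$. Fix $0<p\leq1$ and let $D(X)$ be the diameter of $X$. We set
\begin{equation*}
\Inorm{\Phi}_{b,Z}=\sup_{x\in\Gamma}\sum_{X\ni x}\|\Phi(X)\|\,\ep{b(D(X)+\dd(X,Z))^p},
\end{equation*}
and $\caB_b$ is the space of interactions with $\Inorm{\Phi}_{b,\Gamma}<\infty$. An \emph{almost local observable} is a sum $\sum_X\Psi(X)$ with $\Inorm{\Psi}_{b',Z}<\infty$ for some $b'>0$ and some finite $Z$.

Let $\Phi_1,\ldots,\Phi_k\in\caB_b$. We denote by $\tau^j_t$ the dynamics of $\Phi_j$ and by $\tau_t$ that of $\Phi_1+\dots+\Phi_k$. We fix $\nu\in[p/d,1]$, $\lambda\in(0,1]$ and $\caN\geq1$ such that
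\begin{equation}\label{volume}
\sup_{x\in\Gamma}\sum_{X\ni x}\|\Phi_j(X)\|\,\ep{\lambda|X|^\nu}\leq\caN\qquad(j=1,\ldots,k).
\end{equation}
This is no additional hypothesis. Since $|X|\leq C(1+D(X))^d$, it always holds with $\nu=p/d$. If the sets $X$ that occur have bounded cardinality, in particular for finite range interactions, it holds with $\nu=1$.

\subsection{Product automorphisms}
\begin{defn}
A \emph{product formula} with $N$ factors is a composition
\begin{equation*}
\pi=\tau^{j_1}_{c_1}\circ\cdots\circ\tau^{j_N}_{c_N},\qquad c_1,\ldots,c_N\in\mathbb R.
\end{equation*}
Its \emph{total time} is $\sum_i|c_i|$. For automorphisms $\sigma,\sigma'$, let $\dist(\sigma,\sigma')$ be the supremum of $\|\sigma(O)-\sigma'(O)\|$ over all $x\in\Gamma$ and all $O\in\caA_{\{x\}}$ with $\|O\|\leq1$.
\end{defn}

Single sites control all observables, as is known in similar contexts~\cite{WW,RWW}.

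\begin{lemma}\label{lem:single}
If $O\in\caA_X$, then $\|\sigma(O)-\sigma'(O)\|\leq2|X|\dist(\sigma,\sigma')\|O\|$.
\end{lemma}
\begin{proof}
For a product $u=\prod_{x\in X}u_x$ of single-site unitaries, telescoping gives $\|\sigma(u)-\sigma'(u)\|\leq|X|\dist(\sigma,\sigma')$. Hence the Haar average $T$ of $\sigma(u)\sigma'(u)^*$ satisfies $\|T-\id\|\leq|X|\dist(\sigma,\sigma')$. By invariance of the measure, $\sigma(O)T=T\sigma'(O)$ for product unitaries $O$, and by linearity for all $O\in\caA_X$. The claim follows.
\end{proof}

We use the Lieb-Robinson bound in the following form. There are $C,v$ with this property. Let $\pi$ be a product formula of total time $L$, let $\Lambda$ be the ball of radius $r$ around $x$, and let $\pi^\Lambda$ be the same formula for the interactions restricted to $\Lambda$. Then
\begin{equation}\label{LR}
\|\pi(O)-\pi^\Lambda(O)\|\leq C\ep{vL-br^p/2}\|O\|\qquad(O\in\caA_{\{x\}}).
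\end{equation}
The same holds for $\tau_t$, with $L=|t|$. This is \cite[Theorem~3.4]{NSY} with the decay function $(1+r)^{-d-1}\ep{-br^p/2}$, followed by the infinite volume limit. It applies because $\pi$ is generated by a continuous time-dependent interaction whose norm has time integral $\caO(L)$.

\subsection{Nested commutators}
In a finite volume $\Lambda$, we also allow interactions that are not self-adjoint, and we use the same symbol for an interaction and for its sum. Let
\begin{equation*}
\|A\|_\kappa=\sup_{x}\sum_{X\ni x}\|A(X)\|\ep{\kappa|X|},\qquad
[A,B](X)=\sum_{\substack{Y\cup Y'=X\\ Y\cap Y'\neq\varnothing}}[A(Y),B(Y')].
\end{equation*}
The operator norm satisfies $\|A\|\leq|\Lambda|\,\|A\|_0$. If all terms of $A$ contain a common site, then $\|A\|\leq\|A\|_0$.

\begin{lemma}\label{lem:comm}
For $0\leq\kappa'<\kappa$,
\begin{equation*}
\big\|[A_n,[\ldots,[A_1,A_0]\ldots]]\big\|_{\kappa'}\leq n!\Big(\frac{4}{\kappa-\kappa'}\Big)^n\prod_{i=0}^n\|A_i\|_\kappa.
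\end{equation*}
\end{lemma}
\begin{proof}
In $\|[A,B]\|_{\kappa'}$, the terms with $x\in Y$ contribute at most $2\sum_{Y\ni x}|Y|\ep{\kappa'|Y|}\|A(Y)\|\,\|B\|_{\kappa'}$, and symmetrically for $x\in Y'$. Since $|Y|\ep{-(\kappa-\kappa')|Y|}\leq1/(\mathrm e(\kappa-\kappa'))$, we get
\begin{equation*}
\|[A,B]\|_{\kappa'}\leq\frac{4}{\mathrm e(\kappa-\kappa')}\|A\|_\kappa\|B\|_\kappa.
\end{equation*}
Apply this $n$ times with equal decrements of $\kappa$, and use $(n/\mathrm e)^n\leq n!$.
\end{proof}

\section{A product formula for matrices}\label{sec:matrices}

In this section $m\geq2$ is an integer, $0<h_0\leq1$ and $g\geq1$. Let $G$ be an even matrix-valued function, analytic near the disc $|a|\leq h_0$, self-adjoint for real $a$, and with $\|G(a)\|\leq g$ on the disc. We put
\begin{equation*}
H=G(0),\qquad F(a)=\ep{iaG(a)},
\end{equation*}
so that $F(-a)=F(a)^{-1}$. Later, $F(a)$ will stand for a Suzuki step of size $a$. We assume that one of the following conditions holds:
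\begin{itemize}
\item[(A)] $\|\ep{-izG(h)}(G(a)-H)\ep{izG(h)}\|\leq1$ whenever $0\leq h\leq h_0$, $|a|\leq h_0$ and $|\im z|\leq mh_0$;
\item[(B)] $g\leq2$.
\end{itemize}

\begin{prop}\label{prop:matrix}
Let $\mu>0$ be such that $\mu\|G(a)-H\|\leq\frac12$ for $|a|\leq h_0$. There are real numbers $a_1,\ldots,a_M$, depending only on $m,h_0,\mu$, such that
\begin{equation*}
\|F(a_1)\cdots F(a_M)-\ep{i\mu H}\|\leq10\,mg\,\ep{-m}.
\end{equation*}
They satisfy $|a_i|\leq h_0/8$ and, with an absolute constant $C$,
\begin{equation*}
M\leq C\Big(m+\frac{\mu}{h_0}\Big)m\log m,\qquad\sum_i|a_i|\leq Cm(\mu+h_0m\log m).
\end{equation*}
\end{prop}

\subsection{The polygon identity}
The next lemma and its proof are due to Murota, Dai and Koczor~\cite{MDK}.

\begin{lemma}\label{lem:polygon}
Let $\gamma$ be analytic near $0$ with invertible matrix values, and let $y_l=\sin^2\frac{\pi l}{2m}$. Then
\begin{equation*}
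\gamma(zy_1)\,\gamma(zy_2)^{-1}\,\gamma(zy_3)\cdots\gamma(zy_{2m-1})=\gamma(0)+\caO(z^m).
\end{equation*}
\end{lemma}
\begin{proof}
Consider the ordered product
\begin{equation*}
P(\theta,z)=\prod_{l=0}^{2m-1}\gamma\Big(z\,\frac{1-\cos(\theta+\pi l/m)}{2}\Big)^{(-1)^l}.
\end{equation*}
If $\theta$ is an odd multiple of $\frac{\pi}{2m}$, the reflection of the circle pairs each factor with its inverse. After a cyclic permutation the pairs are nested, so $P(\theta,z)=\id$. The coefficient of $z^n$ in $P-\id$ is thus a trigonometric polynomial of degree at most $n$ with $2m$ zeros, and it vanishes for $n<m$. Now set $\theta=0$, take inverses and use $y_l=y_{2m-l}$.
\end{proof}

\subsection{Fractional powers}
We want to apply the lemma to $\ep{i\mu G(h)}=F(h)^{\mu/h}$, where the exponent is not an integer. To produce a fractional power, we let the step size grow slowly from $0$ to $h$, and we compare two grids that are shifted against each other. The profile is of the double exponential type used in quadrature~\cite{TM}:
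\begin{equation*}
\rho(w)=\frac{1}{1+\ep{-\sinh w}},\qquad f(s)=s\,\rho\Big(\frac{s}{4m}\Big),\qquad u(s)=f(s+1)-f(s).
\end{equation*}
Let $\chi(s)=1$ if $\re s\geq0$ and $\chi(s)=0$ otherwise. We claim that there is an absolute constant $C_*\geq1$ such that $f$ is analytic for $|\im s|\leq m$ and satisfies there
\begin{equation}\label{profile1}
|u(s)|\leq C_*,\qquad|\im f(s)|\leq C_*m,\qquad\sum_{j\in\mathbb Z}|(u-\chi)(s+j)|\leq C_*m,
\end{equation}
while for $s\in[0,1]$ and $J=\lceil C_*m\log m\rceil$,
\begin{equation}\label{profile2}
|f(s+J)-s-J|+|f(s-J)|+\sum_{j\notin[-J,J-1]}|(u-\chi)(s+j)|\leq\ep{-m}.
\end{equation}

Indeed, let $\re w\geq0$, $|\im w|\leq\frac12$ and $\zeta=\sinh w$. Then $\re\zeta\geq\frac78\sinh\re w$ and $|\im\zeta|\leq\frac12\cosh\re w$. So either $\re\zeta\geq\log2$ or $|\im\zeta|<\frac\pi2$, and in both cases $|1+\ep{-\zeta}|\geq\frac12$. Hence $|1-\rho(w)|\leq2\ep{-\re\zeta}$. Since $\rho(-w)=1-\rho(w)$, the function $\varphi(w)=w\rho(w)$ obeys
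\begin{equation*}
|\varphi(w)-w\chi(w)|\leq C\exp(-c\,\ep{|\re w|})\qquad(|\im w|\leq\tfrac12).
\end{equation*}
By Cauchy's estimate, a bound of the same form holds for $\varphi'-\chi$ when $|\im w|\leq\frac14$. As $f(s)=4m\varphi(\frac{s}{4m})$ and $u(s)=\int_0^1\varphi'(\frac{s+v}{4m})dv$, both~\eqref{profile1} and~\eqref{profile2} follow for $C_*$ large enough.

\begin{lemma}\label{lem:fractional}
Let $0<h\leq h_0/(8C_*^2)$ and
\begin{equation*}
R(s)=F(hu(s+J-1))\,F(hu(s+J-2))\cdots F(hu(s-J)).
\end{equation*}
Then $\|R(\phi)R(0)^{-1}-\ep{i\phi hG(h)}\|\leq5g\,\ep{-m}$ for all $\phi\in[0,1]$.
\end{lemma}
\begin{proof}
Write $\hat G=G(h)$. For $|\im s|\leq m$, let
\begin{equation*}
E(s)=\ep{-ihf(s+1)\hat G}F(hu(s))\,\ep{ihf(s)\hat G}.
\end{equation*}
With $u=u(s)$ and $z_v=h(f(s)+vu)$, this is the value at $v=1$ of the solution of
\begin{equation*}
\partial_vE_v=ihu\,\ep{-iz_v\hat G}\big(G(hu)-G(h)\big)\ep{iz_v\hat G}E_v,\qquad E_0=\id.
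\end{equation*}
By~\eqref{profile1}, $|hu|\leq h_0/8$ and $|\im z_v|\leq mh_0$. Let $B$ bound $\|\ep{-iz_v\hat G}(G(a)-H)\ep{iz_v\hat G}\|$ for $|a|\leq h_0$ and $v\in[0,1]$. We may always take $B=2g\ep{2gm}$. We may take $B=1$ under (A), and $B=2g$ if $s$ is real. By Cauchy's estimate in $a$, the generator of $E_v$ has norm at most
\begin{equation}\label{generator}
Bh|u||u-1|\leq2C_*Bh\,|(u-\chi)(s)|.
\end{equation}
Therefore the product
\begin{equation*}
U(s)=\cdots E(s+1)E(s)E(s-1)\cdots
\end{equation*}
converges locally uniformly. It is analytic in the strip $|\im s|<m$, and $U(s+1)=U(s)$. Its partial products telescope:
\begin{multline}\label{partial}
E(s+n-1)\cdots E(s-n)\\
=\ep{-ihf(s+n)\hat G}F(hu(s+n-1))\cdots F(hu(s-n))\,\ep{ihf(s-n)\hat G}.
\end{multline}

We claim that $\|U(s)\|\leq\ep{m}$ in the strip. Under (A), summing~\eqref{generator} gives $\log\|U(s)\|\leq2C_*^2hm\leq m$. Under (B), note that for $|a|\leq h_0/2$ the matrix $aG(a)$ is within $2g|\im a|$ of its self-adjoint value at $\re a$. Thus $\|F(a)\|\leq\ep{2g|\im a|}$. Since $|\im u|\leq|u-\chi|$, the right hand side of~\eqref{partial} has norm at most $\ep{4C_*ghm}\leq\ep{m}$.

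The $n$-th Fourier coefficient of $U$ is consequently at most $\ep{m-2\pi m|n|}$ in norm, so $\|U(\phi)-U(0)\|\leq\ep{-m}$. For $s\in[0,1]$ all factors are unitary, and \eqref{profile2}, \eqref{generator} and~\eqref{partial} with $n=J$ give
\begin{equation*}
\|U(s)-\ep{-ih(s+J)\hat G}R(s)\|\leq2g\,\ep{-m}.
\end{equation*}
Comparing $s=\phi$ with $s=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Since $G$ is even, $\gamma(y)=\ep{i\mu G(h_0\sqrt y)}$ is analytic for $|y|\leq1$. Since $H$ is self-adjoint, $\|\gamma(y)^{\pm1}\|\leq\ep{1/2}$ there. The product in Lemma~\ref{lem:polygon} is thus bounded by $\ep{m}$ for $|z|\leq1$. By the Schwarz lemma it is within $(1+\ep{m})|z|^m$ of $\ep{i\mu H}$. We take $z=(8C_*^2)^{-2}\leq\ep{-2}$ and obtain
\begin{equation*}
\Big\|\prod_{l=1}^{2m-1}\big(\ep{i\mu G(h_l)}\big)^{(-1)^{l+1}}-\ep{i\mu H}\Big\|\leq2\ep{-m},\qquad h_l=\frac{h_0}{8C_*^2}\sin\frac{\pi l}{2m}.
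\end{equation*}
Write $\mu/h_l=n_l+\phi_l$ with $n_l$ an integer and $\phi_l\in[0,1)$. We replace $\ep{i\mu G(h_l)}$ by $F(h_l)^{n_l}R(\phi_l)R(0)^{-1}$, with $R$ taken at $h=h_l$. Each replacement costs $5g\ep{-m}$ and produces $n_l+4J$ factors $F(a)$, with $\sum|a|\leq\mu+4Jh_0$. It remains to note that $\sum_l(\sin\frac{\pi l}{2m})^{-1}\leq2m(1+\log m)$.
\end{proof}

\section{Arbitrary accuracy}

We return to the infinite system. In this section, constants depend only on $\omega_0,d,p,b,k,\nu,\lambda,\caN$ and on the norms $\Inorm{\Phi_j}_{b,\Gamma}$.

\begin{thm}\label{thm:upper}
For all $t\geq1$ and $0<\epsilon\leq\frac18$, there is a product formula $\pi$ with at most
\begin{equation*}
C\,t\,q^{1+1/\nu}\log q
\end{equation*}
factors such that $\dist(\pi,\tau_t)\leq\epsilon$. Its coefficients depend on the interactions only through the above constants. For an almost local observable $O=\sum_X\Psi(X)$,
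\begin{equation}\label{almostlocal}
\|\tau_t(O)-\pi(O)\|\leq C_{b'}\,\epsilon\,|Z|\,\Inorm{\Psi}_{b',Z}.
\end{equation}
\end{thm}

\begin{rem}
Solving for $\epsilon$, a budget of $N=nt$ factors, with $n$ larger than a constant, yields an error at most $Ct\exp(-c(n/\log n)^{\nu/(1+\nu)})$. This replaces both the exponential growth in $t$ and the algebraic decay in $n$ of the main theorem of~\cite{BL}.
\end{rem}

\subsection{Suzuki's step}\label{sec:suzuki}
For $\ell\geq1$, Suzuki's construction~\cite{Suzuki} gives a product
\begin{equation*}
S(a)=\ep{ac_1x_{j_1}}\cdots\ep{ac_rx_{j_r}}=\ep{a(x_1+\dots+x_k)}+\caO(a^{2\ell+1}),\qquad S(-a)=S(a)^{-1},
\end{equation*}
in non-commuting variables, with real coefficients and with $r$ depending only on $k,\ell$. Let $L_0=\sum_i|c_i|\geq1$. By the Baker-Campbell-Hausdorff theorem, $\log S(a)=\sum_na^nZ_n$ with real homogeneous Lie polynomials $Z_n$ of degree $n$. They vanish for even $n$ and for $1<n\leq2\ell$.

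In the $\ell^1$-norm of the coefficients, $\|S(a)-1\|_1\leq\ep{1/3}-1<\frac12$ for $|a|\leq1/(3L_0)$. Hence $\|Z_n\|_1\leq(3L_0)^n$. By the Dynkin-Specht-Wever lemma~\cite{Reut}, replacing each word in $Z_n$ by the corresponding nested commutator gives $nZ_n$. So $Z_n$ is a combination of nested commutators of $n$ letters, with coefficients of absolute sum at most $(3L_0)^n$.

We write $\sigma_a$ for the product formula obtained from $S(a)$ by replacing each $\ep{cx_j}$ with $\tau^j_c$.

\subsection{A short time interval}
For an integer $m$, let
\begin{equation*}
n_0=(m/\lambda)^{1/\nu},\qquad\kappa=\frac{m}{n_0}\leq1,\qquad t_0=\frac{\kappa}{32k\caN}=c\,m^{1-1/\nu}.
\end{equation*}

\begin{prop}\label{prop:block}
If $m$ is larger than a constant and $0<\mu\leq1$, there is a product formula $\sigma$ with at most $Cm^2\log m$ factors such that $\dist(\sigma,\tau_{\mu t_0})\leq\ep{-m/2}$.
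\end{prop}
\begin{proof}
Let $\ell=\lceil d/p\rceil+1$ and $h_0=1/(2L_0m)$. With the numbers $a_i$ of Proposition~\ref{prop:matrix} for these $m,h_0,\mu$, we define
\begin{equation*}
\sigma=\sigma_{t_0a_1}\circ\cdots\circ\sigma_{t_0a_M}.
\end{equation*}
Then $M\leq Cm^2\log m$, and the total time of $\sigma$ is $L\leq Cm\log m$.

\emph{Truncation.} Let $O\in\caA_{\{x\}}$ with $\|O\|\leq1$. By~\eqref{LR}, restricting $\sigma$ and $\tau_{\mu t_0}$ to the ball $\Lambda$ of radius $m^{3/(2p)}$ around $x$ changes their values on $O$ by at most $\ep{-m}$. The volume of this ball is $V\leq m^{2d/p}$. We next discard all terms with $|X|>n_0$. By~\eqref{volume}, this changes each Hamiltonian by at most $V\caN\ep{-m}$ in norm, and hence the automorphisms by at most $C(L+1)V\ep{-m}$. Let
\begin{equation*}
K_j=t_0\sum_{X\subset\Lambda,\ |X|\leq n_0}\Phi_j(X),\qquad H=\sum_jK_j.
\end{equation*}
As $\kappa|X|\leq\lambda|X|^\nu$ for $|X|\leq n_0$, we have $\|K_j\|_\kappa\leq\kappa/(32k)$. From now on $x_j=iK_j$. We must compare the conjugations by $S(a_1)\cdots S(a_M)$ and by $\ep{i\mu H}$.

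\emph{The effective Hamiltonian.} Write $Z_{n+1}=iG_n$, so that $G_n$ is self-adjoint and $G_0=H$. Section~\ref{sec:suzuki} and Lemma~\ref{lem:comm} give $\|G_n\|_{\kappa/2}\leq\kappa\,n!\,L_0^{n+1}$. The polynomial
\begin{equation*}
G(a)=H+\sum_{n=2\ell}^ma^nG_n
\end{equation*}
is even. For $|a|\leq h_0$, the bounds on its terms decrease at least by a factor $2$ from each $n$ to the next. Hence, for large $m$,
\begin{equation}\label{Gbounds}
\|G(a)-H\|_{\kappa/2}\leq C\kappa\,m^{-2\ell},\qquad\|G(a)\|_{\kappa/2}\leq\frac{\kappa}{16}.
\end{equation}
By Lemma~\ref{lem:comm} again, for every interaction $A$,
\begin{equation}\label{complextime}
\|\ep{-izG(a)}A\,\ep{izG(a)}\|_0\leq\sum_{n\geq0}\Big(\frac{|z|}{2}\Big)^n\|A\|_{\kappa/2}\leq2\|A\|_{\kappa/2}\qquad(|z|\leq1).
\end{equation}
For real $h$, the real part of $z$ only contributes a unitary conjugation in condition (A), and $mh_0\leq1$. So \eqref{Gbounds} and~\eqref{complextime} bound the left hand side of (A) by $CVm^{-2\ell}\leq Cm^{-2}\leq\frac12$. Proposition~\ref{prop:matrix} therefore applies with $g=V$, and gives
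\begin{equation}\label{ideal}
\|F(a_1)\cdots F(a_M)-\ep{i\mu H}\|\leq10\,mV\ep{-m}.
\end{equation}

\emph{Replacing $F$ by $S$.} Let $A$ be a single-site observable in $\Lambda$ of norm at most $1$, so that $\|A\|_\kappa\leq\mathrm e$. All terms of a nested commutator with $A$ contain its site. For complex $|a|\leq h_0$, \eqref{complextime} thus gives $\|F(a)AF(a)^{-1}\|\leq2\mathrm e$. Expanding the exponentials and using Lemma~\ref{lem:comm},
\begin{equation*}
\|S(a)AS(a)^{-1}\|\leq\mathrm e\sum_{n\geq0}\Big(\frac{L_0|a|}{8k}\Big)^n\leq2\mathrm e.
\end{equation*}
Both expressions are entire in $a$, and they agree up to order $m$ because $\log S(a)=iaG(a)+\caO(a^{m+2})$. By the Schwarz lemma they differ by at most $4\mathrm e\cdot8^{-m}$ for $|a|\leq h_0/8$. By Lemma~\ref{lem:single}, the conjugations by $S(a_i)$ and by $F(a_i)$ then differ by at most $CV\ep{-m}$ as maps on $\caA_\Lambda$. These errors add up under composition.

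Together with~\eqref{ideal} and the truncation errors, we obtain $\|\sigma(O)-\tau_{\mu t_0}(O)\|\leq m^C\ep{-m}\leq\ep{-m/2}$. The formula $\sigma$ does not depend on $x$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $n=\lceil t/t_0\rceil\leq Ctm^{1/\nu-1}$ and $\pi=\sigma^n$, where $\sigma$ is given by Proposition~\ref{prop:block} with $\mu t_0=t/n$. For a single-site observable $O$ of norm at most $1$,
\begin{equation*}
\|\pi(O)-\tau_t(O)\|\leq\sum_{j=0}^{n-1}\big\|(\sigma-\tau_{t/n})(\tau_{jt/n}(O))\big\|.
\end{equation*}
By~\eqref{LR}, each $\tau_{jt/n}(O)$ is within $\ep{-m}$ of an observable of norm at most $1$ supported in a ball of radius $C(t+m)^{1/p}$. Lemma~\ref{lem:single} then bounds the sum by $(t+m)^C\ep{-m/2}$. This is at most $\epsilon$ if $m=\lceil C'q\rceil$ with $C'$ large. The number of factors is at most $Cnm^2\log m$, as claimed. Finally, Lemma~\ref{lem:single} bounds the left hand side of~\eqref{almostlocal} by
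\begin{equation*}
2\epsilon\sum_X|X|\,\|\Psi(X)\|=2\epsilon\sum_x\sum_{X\ni x}\|\Psi(X)\|\leq2\epsilon\,\Inorm{\Psi}_{b',Z}\sum_x\ep{-b'\dd(x,Z)^p},
\end{equation*}
and the last sum is at most $C_{b'}|Z|$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{thm}\label{thm:lower}
Let $\Gamma=\mathbb Z^d$ with one qubit per site, and let $k=2$.
\begin{itemize}
\item[(i)] For all $0<p\leq1$ and $\nu\in[p/d,1]$, there are $\Phi_1,\Phi_2\in\caB_1$ satisfying~\eqref{volume} and constants $c,\epsilon_0>0$ with the following property. If $t\geq1$ and $0<\epsilon\leq\min\{\epsilon_0,t^{-20}\}$, then every product formula with $\dist(\pi,\tau_t)\leq\epsilon$ has at least $c\,t\,q^{1+1/\nu}/\log q$ factors.
\item[(ii)] There are uniformly bounded interactions $\Phi_1,\Phi_2$ of range $2$ for which the same holds with $c\,t\,q^2/\log^2q$ factors.
\end{itemize}
\end{thm}

\subsection{A quadrature problem}
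The following lemma is the core of the argument. It says that a normal derivative, integrated along a segment, cannot be accurately reproduced by few point evaluations with weights $\pm1$.

\begin{lemma}\label{lem:quadrature}
Let $Q\geq50$ and $1\leq T\leq\ep{Q/4}$. Let $(x_j,y_j)\in\mathbb R^2$ and $e_j\in\{\pm1\}$, $j=1,\ldots,M$, be such that
\begin{equation}\label{quadrature}
\Big|\sum_{j=1}^Me_j\ep{i(\omega x_j+\beta y_j)}-i\beta\int_0^T\ep{i\omega s}ds\Big|\leq\ep{-Q}
\end{equation}
for all $|\omega|\leq1$ and $0\leq\beta\leq1$. Then $M\geq TQ/(88\log Q)$.
\end{lemma}
\begin{proof}
We may assume $M\leq TQ$. Let $n=\lfloor T/2\pi\rfloor+1$, so that $T/2\pi<n\leq T$. Let $v_j=(\ep{2\pi iax_j/T})_{a=0}^{n-1}\in\mathbb C^n$ and
\begin{equation*}
\Delta(\beta)=\sum_je_j\ep{i\beta y_j}v_jv_j^*-i\beta T\,\id.
\end{equation*}
The entry $(a,a')$ of $\Delta(\beta)$ is the expression in~\eqref{quadrature} at $\omega=2\pi(a-a')/T$. Thus $\|\Delta(\beta)\|\leq n\ep{-Q}$ for $0\leq\beta\leq1$, while $\|\Delta(\beta)\|\leq nM+\beta T$ for all $\beta\geq0$. For $u>0$, consider the Laplace transform
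\begin{equation*}
B(u)=\frac{iu^2}{T}\int_0^\infty\ep{-u\beta}\Delta(\beta)\,d\beta=\id+\frac{iu^2}{T}\sum_j\frac{e_j\,v_jv_j^*}{u-iy_j}.
\end{equation*}
Splitting the integral at $\beta=1$, we find for $Q\leq u\leq2Q$ that
\begin{equation}\label{small}
\|B(u)\|\leq\ep{-Q}(u+uM+u+1)\leq4TQ^2\ep{-Q}\leq\tfrac12\ep{-Q/2}.
\end{equation}

On the other hand, $B(u)$ is close to $\id$ on a large subspace when $u$ is small. The positive matrix $\sum_jv_jv_j^*$ has trace $nM$. Its spectral subspace $\caE$ for the interval $[0,2M]$ therefore has dimension $n'\geq n/2$. For unit vectors $\xi,\xi'\in\caE$, the Cauchy-Schwarz inequality gives
\begin{equation*}
|\langle\xi,(B(u)-\id)\xi'\rangle|\leq\frac uT\sum_j|\langle\xi,v_j\rangle|\,|\langle v_j,\xi'\rangle|\leq\frac{2Mu}{T}\leq2Qu.
\end{equation*}
Let $\delta(u)$ be the determinant of the compression of $B(u)$ to $\caE$. At $u_0=1/(4Q)$ we conclude that $|\delta(u_0)|\geq2^{-n'}$.

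A determinant is an affine function of the coefficient of each rank one term. Hence $\delta(u)\prod_j(u-iy_j)$ is a polynomial of degree at most $2M$. By Chebyshev's inequality, its modulus at $u_0\in[0,Q]$ exceeds its maximum on $[Q,2Q]$ by a factor of at most $(3+\sqrt8)^{2M}\leq36^M$. Moreover, $|u-iy_j|\leq8Q^2|u_0-iy_j|$ for $u\in[Q,2Q]$. With~\eqref{small}, this yields
\begin{equation*}
2^{-n'}\leq|\delta(u_0)|\leq(288Q^2)^M\big(\tfrac12\ep{-Q/2}\big)^{n'}.
\end{equation*}
So $M\log(288Q^2)\geq n'Q/2\geq TQ/(8\pi)$. The claim follows since $288Q^2\leq Q^{7/2}$.
\end{proof}

\subsection{From product formulae to quadrature}
Consider a product formula with $k=2$. To each factor $\tau^2_c$ we attach two \emph{corners}. If $t^1$ and $t^2$ are the sums of the coefficients of $\tau^1$ and of $\tau^2$ to the left of this factor, the corners are $(t^1,t^2)$ with sign $-1$ and $(t^1,t^2+c)$ with sign $+1$. We list them as $(t^1_j,t^2_j)$ with signs $e_j$, for $j=1,\ldots,M$, where $M\leq2N$.

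A \emph{cell} of size $V$ consists of self-adjoint matrices $G,W$ on $V$ qubits with $\|G\|\leq2V$ and $\|W\|\leq1$, together with unit eigenvectors $\psi,\psi'$ of $G$. We require that the eigenvalue of $\psi'$ exceeds that of $\psi$ by $\Omega\geq\max\{1,V/2\}$. We write $w=|\langle\psi',W\psi\rangle|$ and $P=|\psi\rangle\langle\psi|$. The cell carries the Hamiltonians
\begin{equation}\label{cell}
K_1=\alpha G,\qquad K_2=\beta\,\ep{i\eta W}G\,\ep{-i\eta W},\qquad|\alpha|\leq2,\quad0\leq\beta\leq1.
\end{equation}

\begin{prop}\label{prop:cell}
For every $A\geq1$ there is $\epsilon_0>0$ such that the following holds. Let $t\geq1$, $\epsilon\leq\min\{\epsilon_0,t^{-20}\}$ and $\eta=\epsilon^{1/2}$. Consider a cell with $V\leq(\log\epsilon^{-1})^A$ and $w\geq\epsilon^{1/8}$. If a product formula with $N$ factors satisfies $\|\pi(P)-\tau_t(P)\|\leq2V\epsilon$ for all $\alpha,\beta$ in~\eqref{cell}, then $N\geq c\,Vt\,q/\log q$, with an absolute constant $c>0$.
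\end{prop}
\begin{proof}
Write $\pi(P)=UPU^*$ and $\tau_t(P)=U_\circ PU_\circ^*$, where $U$ is the product of exponentials and $U_\circ=\ep{it(K_1+K_2)}$. Regard them as functions of $\eta$, and let
\begin{equation*}
\phi(\eta)=\langle\psi',(\pi(P)-\tau_t(P))\psi\rangle.
\end{equation*}
At $\eta=0$ both unitaries are functions of $G$, so $\phi(0)=0$. Using $\ep{icK_2}=\ep{i\eta W}\ep{ic\beta G}\ep{-i\eta W}$ for $U$ and Duhamel's formula for $U_\circ$, we find at $\eta=0$ that
\begin{align*}
U'U^*&=-i\sum_je_j\,\ep{i(\alpha t^1_j+\beta t^2_j)G}\,W\,\ep{-i(\alpha t^1_j+\beta t^2_j)G},\\
U_\circ'U_\circ^*&=-\beta\int_0^t\ep{is(\alpha+\beta)G}\,[W,G]\,\ep{-is(\alpha+\beta)G}ds.
\end{align*}
Moreover $\phi'(0)=\langle\psi',(U'U^*-U_\circ'U_\circ^*)\psi\rangle$. Set $\omega=\alpha+\beta$, $x_j=\Omega t^1_j$, $y_j=\Omega(t^2_j-t^1_j)$ and $T=\Omega t$. Then $|\phi'(0)|$ is exactly $w$ times the left hand side of~\eqref{quadrature}.

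The product $UPU^*$ depends on $\eta$ only through at most $4N$ factors $\ep{\pm i\eta W}$. Its second derivative is thus at most $16N^2$ in norm, whatever the size of the coefficients. By Duhamel's formula, that of $U_\circ PU_\circ^*$ is at most $16(1+2Vt)^2$. Taylor's theorem gives
\begin{equation*}
|\phi'(0)|\leq\frac{2V\epsilon}{\eta}+8\eta\big(N^2+(1+2Vt)^2\big).
\end{equation*}
Let $Q=\frac14\log\epsilon^{-1}$, which is comparable to $q$, and note that $Vt/2\leq T\leq4Vt$. We may assume $N\leq TQ$. For small $\epsilon_0$ we then have $Q\geq50$, $T\leq\epsilon^{-1/16}=\ep{Q/4}$ and
\begin{equation*}
\frac{|\phi'(0)|}{w}\leq C\epsilon^{3/8}V^2t^2Q^2\leq C\epsilon^{3/8-1/10}V^2Q^2\leq\epsilon^{1/4}=\ep{-Q}.
\end{equation*}
All pairs $(\omega,\beta)$ in Lemma~\ref{lem:quadrature} are covered by~\eqref{cell}. Hence $2N\geq TQ/(88\log Q)$.
\end{proof}

\subsection{Cells on the lattice}
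\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each case we describe cells of arbitrarily large size and a range of admissible $\eta$. For every size and all rational admissible $\alpha,\beta,\eta$, we place a copy of~\eqref{cell} in $\mathbb Z^d$. These countably many copies are put on disjoint sets, and there are no other interactions. If $\dist(\pi,\tau_t)\leq\epsilon$, then Lemma~\ref{lem:single} gives $\|\pi(P)-\tau_t(P)\|\leq2V\epsilon$ in every copy. By continuity, this extends to all real admissible parameters. Below, $n_x=|1\rangle\langle1|_x$.

(i) Let $X$ be a cube of side $r\geq2$, with $V=r^d$ sites. Take
\begin{equation*}
G=\sum_{x\in X}n_x,\quad\psi=|0\cdots0\rangle,\quad\psi'=|1\cdots1\rangle,\quad W=|\psi\rangle\langle\psi'|+|\psi'\rangle\langle\psi|.
\end{equation*}
Then $\Omega=V$ and $w=1$. Apart from on-site terms, the only interaction is $\Phi_2(X)=K_2-\beta G$, of norm at most $2\eta V$. We admit $0<\eta\leq\exp(-(1+d+\nu^{-1})V^\nu)$. Since $V\leq\ep{V^\nu/\nu}$ and $D(X)^p\leq dV^\nu$, the interactions belong to $\caB_1$ and satisfy~\eqref{volume} with $\lambda=1$. Given $\epsilon$, choose the largest cube for which $\eta=\epsilon^{1/2}$ is admissible. Its volume satisfies $cq^{1/\nu}\leq V\leq(\log\epsilon^{-1})^{1/\nu}$, and Proposition~\ref{prop:cell} gives the claim.

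(ii) On a segment of $V\geq4$ sites, with $\mathsf X_x$ the spin flip at $x$, take
\begin{equation*}
G=\sum_{x=1}^Vn_x+\sum_{x=2}^{V-1}n_{x-1}\mathsf X_x(1-n_{x+1}),\qquad W=1-n_2.
\end{equation*}
We admit all $\eta\in(0,1]$. Since $W$ acts on one site, $K_1$ and $K_2$ have uniformly bounded interactions of range $2$.

For $1\leq j\leq V-1$, let $\xi_j$ be the domain wall state with $j$ ones followed by $V-j$ zeros. With $\xi_0=\xi_V=0$, we have $G\xi_j=j\xi_j+\xi_{j-1}+\xi_{j+1}$ and $W\xi_j=\delta_{j1}\xi_1$. Let $\psi,\psi'$ be the lowest and highest eigenvectors of $G$ in the span of the $\xi_j$. Testing with $\xi_1$ and $\xi_{V-1}$ shows that $\Omega\geq V-2\geq V/2$. An eigenvalue $E$ in this subspace lies in $[-1,V+1]$, and the components of its eigenvector obey
\begin{equation*}
\psi(j+1)=(E-j)\psi(j)-\psi(j-1).
\end{equation*}
So $|\psi(j)|\leq(V+1)^{j-1}|\psi(1)|$, and normalization forces $|\psi(1)|\geq(V+1)^{-V}$. The same holds for $\psi'$, whence $w\geq(V+1)^{-2V}$. The largest $V$ with $(V+1)^{-2V}\geq\epsilon^{1/8}$ is comparable to $q/\log q$, and Proposition~\ref{prop:cell} concludes the proof.
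\end{proof}

\section{Quantum simulation: Circuits and bounded generators}

\subsection{Finite range interactions}
A bounded interaction of finite range is a finite sum of interactions whose terms have disjoint supports. Each factor of a product formula is then one layer of gates. Theorem~\ref{thm:upper} with $\nu=1$ gives the following improvement of the depth $\caO(\epsilon^{-1/m})$ found in~\cite{BL}.

\begin{cor}
In any dimension, the dynamics of a bounded finite range interaction is approximated in the sense of~\eqref{almostlocal} by a circuit without ancillas of depth $\caO(t\log^2(t/\epsilon)\log\log(t/\epsilon))$.
\end{cor}

If $\Gamma$ has $n<\infty$ sites, replacing $\epsilon$ by $\epsilon/(2n)$ gives accuracy $\epsilon$ on all observables of norm one, by Lemma~\ref{lem:single}. This is the statement to be compared with~\cite{MDK}. Their bound has one more factor $\log q$, but it does not require $\Gamma$ to be finite dimensional.

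\subsection{Bounded generators}
Let $k\geq2$. Let $N_{\rm bd}(t,\epsilon)$ be the least number of factors of a product $\prod_i\ep{ic_iK_{j_i}}$ that is within $\epsilon$ of $\ep{it(K_1+\dots+K_k)}$ for all self-adjoint matrices $K_j$ of norm at most $2$.

\begin{thm}
For every $\eta>0$, $t\geq1$ and $0<\epsilon\leq\frac18$,
\begin{equation*}
N_{\rm bd}(t,\epsilon)\leq C_{\eta,k}\big(t\,q^{1+\eta}+q^2\log q\big).
\end{equation*}
There are absolute constants $c,\epsilon_0>0$ such that $N_{\rm bd}(t,\epsilon)\geq c\,t\,q/\log q$ if $\epsilon\leq\min\{\epsilon_0,t^{-20}\}$.
\end{thm}
\begin{proof}
For the upper bound, rescale time so that $\sum_j\|K_j\|\leq1$, and choose $\ell$ with $1/(2\ell+1)<\eta$. By Section~\ref{sec:suzuki}, $G(a)=(ia)^{-1}\log S(a)$ is even and analytic in a fixed disc, self-adjoint for real $a$, and $\|G(a)-H\|\leq C|a|^{2\ell}$. Here $F=S$ exactly. Take $h_0=c\,m^{-1/(2\ell+1)}$ with $c$ small. Then (B) holds, and Proposition~\ref{prop:matrix} applies to every $\mu\leq mh_0$, with $M\leq Cm^2\log m$. We split $[0,t]$ into $\lceil t/(mh_0)\rceil$ equal intervals. The total error is at most $Ctm\ep{-m}$, so $m=\lceil C'q\rceil$ suffices. The number of factors is at most $C(tm^{1/(2\ell+1)}+m)m\log m$.

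For the lower bound, set $K_j=0$ for $j>2$ and apply Proposition~\ref{prop:cell} to one qubit, with $G=|1\rangle\langle1|$ and $W$ the spin flip.
\end{proof}

In particular, no product formula attains the additive cost $\caO(t+q)$ of quantum signal processing~\cite{LC}, already for a single qubit with unknown generators.

\subsection{Formulae of a given order}
The determinant argument also has an exact version.

\begin{prop}
Let $m\geq1$. If $\ep{c_1x_{j_1}}\cdots\ep{c_Nx_{j_N}}$, with complex coefficients and $j_i\in\{1,2\}$, agrees with $\ep{x_1+x_2}$ in all degrees up to $m$, then $N\geq1+\lfloor(m+1)^2/4\rfloor$.
\end{prop}
\begin{proof}
We may assume that the letters alternate. Substitute $x_1=\left(\begin{smallmatrix}\alpha&0\\0&0\end{smallmatrix}\right)$ and $x_2=\left(\begin{smallmatrix}\beta&\beta\\0&0\end{smallmatrix}\right)$. In terms of the corners of Section~\ref{sec:lower}, the upper right entries show that $\sum_je_j\ep{\alpha t^1_j+\beta t^2_j}$ and $\beta\int_0^1\ep{(\alpha+\beta)s}ds$ agree up to degree $m$ in $(\alpha,\beta)$. With $y_j=t^2_j-t^1_j$, this means
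\begin{equation*}
\sum_je_j\,(t^1_j)^r\,y_j^i=\delta_{i1}\int_0^1s^rds\qquad(i\geq1,\ r+i\leq m).
\end{equation*}
The corners are among the $N+1$ vertices of a path from $(0,0)$ to $(1,1)$. After dropping those with $y_j=0$, at most $N-1$ remain.

Let $n=\lfloor(m+1)/2\rfloor$. Let $v_j\in\mathbb C^n$ list the values at $t^1_j$ of the orthonormal polynomials on $[0,1]$ of degrees $0,\ldots,n-1$, and put
\begin{equation*}
B(z)=\id-\sum_j\frac{e_jy_jz}{z-y_j}\,v_jv_j^{\mathsf T}.
\end{equation*}
As $z\to\infty$, the entry $(a,a')$ is $\caO(z^{-(m-a-a')})$, so $\det B(z)=\caO(z^{-n(m+1-n)})$. But $\det B(z)\prod_j(z-y_j)$ is a polynomial, and it is non-zero because $B(0)=\id$. Hence $N-1\geq n(m+1-n)=\lfloor(m+1)^2/4\rfloor$.
\end{proof}

The bound is attained for $m=1,2,4$, by the Lie-Trotter formula, the symmetric formula and Suzuki's threefold composition, which have $2$, $3$ and $7$ factors.

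\end{document}
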